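\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{MainThm}{Main Theorem}

\newcommand\infusion{{\tt infusion}}
\newcommand\SYT{{\rm SYT}}
\newcommand\I{{\mathcal I}}

\begin{document}
\pagestyle{plain}
\title{A short proof of the carton rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Lambda$ be the $\ell\times k$ rectangle, let $n=\ell k$, and let
$\lambda,\mu,\nu\subseteq\Lambda$ be Young shapes of sizes $a,b,c$. The
{\bf Littlewood-Richardson coefficient} $C_{\lambda,\mu,\nu}$ is the
coefficient of the point class $\sigma_\Lambda$ in the product
$\sigma_\lambda\sigma_\mu\sigma_\nu$ of Schubert classes on
$Gr(\ell,{\mathbb C}^{\ell+k})$. Thus, if $C_{\alpha,\beta}^{\gamma}$ denotes
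the coefficient of $\sigma_\gamma$ in $\sigma_\alpha\sigma_\beta$, then
\begin{equation}
\label{eqn:triple}
C_{\lambda,\mu,\nu}=\sum_{\gamma\subseteq\Lambda}
C_{\lambda,\mu}^{\gamma}\,C_{\gamma,\nu}^{\Lambda}.
\end{equation}
Thomas and Yong \cite{TY} found a rule for this number in which $\lambda$,
$\mu$ and $\nu$ play identical roles; see, e.g., \cite{Ouchterlony, ACM} for
related work on these symmetries. We derive their rule directly from the
uniqueness of jeu de taquin rectification.

The {\bf carton} is the surface of the box $[0,a]\times[0,b]\times[0,c]$,
divided into unit squares. A {\bf carton filling} places a Young shape at each
of its lattice points, with $\emptyset$ at $(0,0,0)$ and $\Lambda$ at
$(a,b,c)$, subject to Fomin's {\bf local rules}:
\begin{itemize}
\item a unit step in a positive direction adds one box to the shape;
\item if a unit square has smallest shape $\gamma$ and largest shape $\beta$,
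and two shapes lie strictly between $\gamma$ and $\beta$, then both of them
appear on the square.
\end{itemize}
(Otherwise just one shape lies strictly between, and it appears twice. These
are the conditions (F1) and (F2) of \cite{TY}.)

A standard tableau with $m$ boxes is identified with its {\bf shape chain}
$\pi_0\subset\pi_1\subset\cdots\subset\pi_m$, where $\pi_i/\pi_{i-1}$ is the
box labeled $i$. So each of the twelve edges of a filled carton carries a
tableau. Choose any standard tableaux $T_\lambda,T_\mu,T_\nu$ of shapes
$\lambda,\mu,\nu$, and write ${\tt CARTONS}_{\lambda,\mu,\nu}$ for the set of
fillings that carry them on the $x$-, $y$- and $z$-axes respectively.

\begin{MainThm}[Thomas-Yong \cite{TY}]
$\#{\tt CARTONS}_{\lambda,\mu,\nu}=C_{\lambda,\mu,\nu}$.
\end{MainThm}

Both sides vanish unless $a+b+c=n$, which we assume from now on.

The difficulty is to show that the six faces, filled one after another, close
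up. As in \cite{TY}, we express this as a relation between two operators
$\I_1$ and $\I_2$. The proof given there computes reverse rectification in
terms of evacuation, analyzes a triangular growth diagram and its reverse, and
concludes by dual equivalence \cite{Haiman}. The cominuscule extension
\cite{TY:comin} also relies on evacuation and dual equivalence. We use neither,
and we do not need to identify the remaining corners and edges of the carton.
The point is that passing around the carton moves blocks of $a$, $b$ and $c$
labels from the beginning of a tableau of shape $\Lambda$ to its end. A block
can equally well be moved one label at a time, and moving all $n$ labels as one
block does nothing.

The statement about moving blocks, Lemma~\ref{lemma:key}, is known in the
language of promotion. Ahlbach \cite[Section~6]{Ahlbach} computes powers of
promotion on a rectangle by rectification and reverse rectification. That the
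$n$th power is the identity is usually attributed to Sch\"utzenberger; see
\cite[Theorem~4.4]{Haiman} and \cite[Section~4]{Stanley}. We prove the lemma in
full, in a few lines. What seems to be new is that it yields the carton rule.
This connection was suggested by Speyer's cylindrical growth diagrams
\cite{Speyer}, which record promotion orbits. For three letters, the
equivalence of the promotion relation with the braid relation of Bender-Knuth
involutions is noted in \cite[Section~6]{FPR}.

Section~2 recalls three textbook facts, all of which are also used in
\cite{TY}, and then gives the proof. Section~3 works through an example.

\section{Jeu de taquin facts and proof of the Main Theorem}

\subsection{Slides and growth diagrams}
All tableaux are standard, possibly skew, and contained in $\Lambda$. We view
them as shape chains, and write $|U|$ for the number of boxes of $U$. If $V$
starts at the shape where $U$ ends, $U\star V$ is the concatenated chain. Write
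$U\sim U'$ if $U$ and $U'$ are related by jeu de taquin slides and their
inverses, the reverse slides, inside $\Lambda$. (A slide may use any corner of
the inner shape, even if no label moves.)

A {\bf growth diagram} is a rectangular grid of shapes obeying the local rules.
On a unit square, the smallest shape, the largest shape and either one of the
other two determine the fourth. Hence each concatenation $U\star V$ extends,
square by square, to a unique growth diagram
\[
\begin{CD}
\bullet @>{V}>> \bullet\\
@A{U}AA @AA{U'}A\\
\bullet @>>{V'}> \bullet
\end{CD}
\]
and we set $\infusion(U,V)=(V',U')$. This is the tableau switching of
\cite{BSS}. We use the following results of Sch\"utzenberger and Fomin; see
\cite[Sections~A1.2 and~A1.3]{Fomin}.

\begin{itemize}
\item[(J1)] Adjacent rows of a growth diagram differ by a slide, and so do
adjacent columns. Thus $U'\sim U$ and $V'\sim V$.
\item[(J2)] Rectification is unique: if $U\sim U'$ and both start at
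$\emptyset$, then $U=U'$.
\item[(J3)] For any $T\in\SYT(\beta)$, the number of $U\in\SYT(\gamma/\alpha)$
with $U\sim T$ is $C_{\alpha,\beta}^{\gamma}$.
\end{itemize}
Rotating $\Lambda$ by $180$ degrees and reversing the order of the labels
exchanges slides with reverse slides. This turns (J2) into:
\begin{itemize}
\item[(J2$'$)] If $U\sim U'$ and both end at $\Lambda$, then $U=U'$.
\end{itemize}
Also, a subrectangle of a growth diagram is a growth diagram. So (J1) applies
piece by piece: if $V$ and $V'$ (or $U$ and $U'$) are cut after the same number
of steps, then corresponding pieces are equivalent.

\subsection{Proof of the carton rule}
For $0\le p\le n$, define $R_p:\SYT(\Lambda)\to\SYT(\Lambda)$ by
\[R_p(U\star V)=V'\star U',\quad\mbox{where $|U|=p$ and
$\infusion(U,V)=(V',U')$.}\]
When $p=0$ or $p=n$ the growth diagram is a single row or column, so
$R_0=R_n={\rm id}$. The map $R_1$ is {\bf promotion}.

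\begin{Lemma}
\label{lemma:key}
$R_p=R_1^{\,p}$ for $0\le p\le n$.
\end{Lemma}
\begin{proof}
We check that $R_{p+1}=R_p\circ R_1$ for $0\le p<n$. Cut a tableau of shape
$\Lambda$ as $E\star U\star V$, with $|E|=1$ and $|U|=p$. The two maps act by
\begin{gather*}
E\star U\star V\ \xrightarrow{\ R_{p+1}\ }\ V_1\star E_1\star U_1,\\
E\star U\star V\ \xrightarrow{\ R_1\ }\ U_2\star V_2\star E_2
\ \xrightarrow{\ R_p\ }\ V_3\star E_3\star U_3,
\end{gather*}
where pieces named by the same letter are equivalent, by (J1). Now $V_1=V_3$ by
(J2), and $U_1=U_3$ by (J2$'$). Only one box of $\Lambda$ is left, so
$E_1=E_3$.
\end{proof}

Call $(A,B,C)$ a {\bf triple} if $A\star B\star C\in\SYT(\Lambda)$. Following
\cite{TY}, let $\I_1$ apply $\infusion$ to the first two members of a triple,
and let $\I_2$ apply it to the last two.

\begin{Corollary}
\label{cor:hexagon}
$(\I_2\circ\I_1)^3={\rm id}$.
\end{Corollary}
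\begin{proof}
The two growth diagrams that compute $\I_2\circ\I_1(A,B,C)=(B',C',A'')$ join
into a single growth diagram:
\[
\begin{CD}
\bullet @>{B}>> \bullet @>{C}>> \Lambda\\
@A{A}AA @AA{A'}A @AA{A''}A\\
\emptyset @>>{B'}> \bullet @>>{C'}> \bullet
\end{CD}
\]
Hence on a triple of sizes $(p,q,r)$, the map $\I_2\circ\I_1$ applies $R_p$ to
the concatenation and changes the sizes to $(q,r,p)$. Its cube restores the
sizes and, by Lemma~\ref{lemma:key}, applies
\[R_r\circ R_q\circ R_p=R_1^{\,p+q+r}=R_1^{\,n}=R_n={\rm id}.\qedhere\]
\end{proof}

A {\bf route} goes from $(0,0,0)$ to $(a,b,c)$ along three edges of the carton.
We name it by the order in which it uses the directions $x,y,z$. A carton
filling puts a triple on each of the six routes.

\begin{Proposition}
\label{prop:extend}
Every triple of sizes $(a,b,c)$, placed on the route $xyz$, extends to exactly
one carton filling.
\end{Proposition}
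\begin{proof}
If $abc=0$, the carton is a single rectangle with the route running along two
of its sides, and the filling is the growth diagram they determine. Otherwise,
arrange the routes in a cycle:
\begin{equation}
\label{eqn:cycle}
xyz\xrightarrow[z=0]{\I_1}yxz\xrightarrow[y=b]{\I_2}yzx
\xrightarrow[x=0]{\I_1}zyx\xrightarrow[z=c]{\I_2}zxy
\xrightarrow[y=0]{\I_1}xzy\xrightarrow[x=a]{\I_2}xyz.
\end{equation}
Each step keeps one edge of the route and pushes the other two across the face
named below the arrow. The triple on the old route determines a unique growth
diagram on that face, and the operator above the arrow gives the triple on the
new route. All six faces occur, so there is at most one extension.

For existence, grow the six faces in this way. By Corollary~\ref{cor:hexagon}
the last triple equals the first, so each route receives a single triple. Two
faces that are consecutive in the cycle meet in the middle edge of the route
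between them. Two faces that are two apart meet in the edge kept by the step
between them. In both cases they assign the same tableau to their common edge.
Faces that are three apart are opposite and do not meet. The six growth
diagrams therefore form a carton filling.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Consider the filling with $(A,B,C)$ on the route $xyz$. By (J1), applied across
one or two faces, parallel edges of the carton carry equivalent tableaux. The
tableaux on the three axes start at $\emptyset$. So by (J2), the filling belongs
to ${\tt CARTONS}_{\lambda,\mu,\nu}$ if and only if
\[A=T_\lambda,\qquad B\sim T_\mu,\qquad C\sim T_\nu.\]
By Proposition~\ref{prop:extend}, it remains to count such triples. If $\gamma$
is the shape where $B$ ends and $C$ starts, (J3) gives
$C_{\lambda,\mu}^{\gamma}$ choices for $B$ and $C_{\gamma,\nu}^{\Lambda}$
choices for $C$. The sum over $\gamma$ is $C_{\lambda,\mu,\nu}$, by
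(\ref{eqn:triple}).
\end{proof}

\section{An example of the Main Theorem}

We revisit the example of \cite[Section~3]{TY}, where $\Lambda=3\times4$,
$\lambda=(2,1)$, $\mu=(3,1)$ and $\nu=(3,2)$, and each of
$T_\lambda,T_\mu,T_\nu$ is numbered row by row. There is one carton filling with
these data. Its routes, in the order (\ref{eqn:cycle}), carry the following
concatenated tableaux, with the middle member of each triple in boldface.
\[
\begin{array}{r@{\ }c@{\qquad}r@{\ }c}
xyz:&
\begin{array}{|c|c|c|c|}\hline
1&2&\mathbf{5}&\mathbf{6}\\\hline
3&\mathbf{7}&9&10\\\hline
\mathbf{4}&8&11&12\\\hline
\end{array}&
yxz:&
\begin{array}{|c|c|c|c|}\hline
1&2&3&\mathbf{6}\\\hline
4&\mathbf{5}&9&10\\\hline
\mathbf{7}&8&11&12\\\hline
\end{array}\\ \\
yzx:&
\begin{array}{|c|c|c|c|}\hline
1&2&3&\mathbf{7}\\\hline
4&\mathbf{6}&\mathbf{9}&11\\\hline
\mathbf{5}&\mathbf{8}&10&12\\\hline
\end{array}&
zyx:&
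\begin{array}{|c|c|c|c|}\hline
1&2&3&\mathbf{8}\\\hline
4&5&\mathbf{7}&11\\\hline
\mathbf{6}&\mathbf{9}&10&12\\\hline
\end{array}\\ \\
zxy:&
\begin{array}{|c|c|c|c|}\hline
1&2&3&\mathbf{7}\\\hline
4&5&\mathbf{8}&11\\\hline
\mathbf{6}&9&10&12\\\hline
\end{array}&
xzy:&
\begin{array}{|c|c|c|c|}\hline
1&2&\mathbf{5}&\mathbf{6}\\\hline
3&\mathbf{4}&\mathbf{8}&11\\\hline
\mathbf{7}&9&10&12\\\hline
\end{array}
\end{array}
\]
Let $X$ be the first of these. The left column consists of $X$, $R_1^3(X)$ and
$R_1^{3+4}(X)$, and five further promotions return to $X$.

The tableau on $yzx$ also illustrates the proof of Lemma~\ref{lemma:key} for
$p=2$. Whether it is computed as $R_3(X)$ or as $R_2(R_1(X))$, its labels
$1,\ldots,9$ come from rectifying the labels $4,\ldots,12$ of $X$, and its labels
$11,12$ come from sliding the labels $2,3$ of $X$ into the southeast corner. The
label $10$ takes the one remaining box.

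\end{document}
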